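# Short proofs of the perturbation bounds for Williamson's normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Idel, Soto Gaona and Wolf proved two stability theorems for the Williamson decomposition $S^TAS=D$: one for $D$, in every unitarily invariant norm, and one for $S^{-T}S^{-1}$. We give short elementary proofs of stronger forms of both. The bound for $S^{-T}S^{-1}$ follows from one line of inequalities, and improves from Hölder exponent $1/4$ to a dimension-free Lipschitz estimate. The bound for $D$ follows from monotonicity and a trace estimate, with the optimal constant $\sqrt\kappa$ in place of $\kappa$ for matrices of condition number at most $\kappa$.

## 1. Known and new results

Throughout, $A$ and $B$ are real positive definite $2n\times 2n$ matrices, and $\le$ is the positive semidefinite order. We write $\|\cdot\|$ for the operator norm, $|||\cdot|||$ for any unitarily invariant norm, and $\kappa(A)=\|A\|\,\|A^{-1}\|$. Let
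$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
A real matrix $S$ is *symplectic* if $S^TJS=J$, or equivalently $SJS^T=J$. Williamson's theorem [W] provides a symplectic $S$ with
$$S^TAS=D_A=\operatorname{diag}(d_1,\dots,d_n,d_1,\dots,d_n),\qquad d_1\ge\dots\ge d_n>0 .$$
We say that $S$ *diagonalises* $A$. The symplectic eigenvalues $d_j=d_j(A)$ are unique. Put
$$P_A=S^{-T}S^{-1}.$$
This matrix is also independent of the choice of $S$, as Section 2 will show.

### Previous results

The two main theorems of Idel, Soto Gaona and Wolf are as follows.

**[ISW, Theorem 3.1].** For all $A,B$,
$$|||D_A-D_B|||\le\sqrt{\kappa(A)\kappa(B)}\;|||A-B|||. \tag{I}$$

**[ISW, Theorem 5.1].** If $\varepsilon=\|A-B\|$ satisfies $0<\varepsilon<\min\{\|A\|(6\kappa(A))^{-4/3},\ (2\|A\|)^{-1},\ \|A\|\}$, then
$$\|P_A-P_B\|\le 9\pi n^3\kappa(A)^2\,\|A^{-1}\|^{1/4}\varepsilon^{1/4}. \tag{II}$$

Their proof of (I) invokes a perturbation theorem for non-normal matrices with real spectrum [B, Theorem VIII.3.9]. Their proof of (II) takes several pages. It uses (I), a division of the spectrum into clusters, a perturbation theorem for spectral projections, and estimates for matrix square roots.

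Earlier, Bhatia and Jain [BJ, Theorem 7] obtained a Hölder-$\frac12$ bound for $D_A$ from the Lidskii–Wielandt theorem. Mishra [M] extended it to a class of symmetric matrices. Jain and Mishra [JM] derived a perturbation bound from the analytic dependence of symplectic eigenbases on a parameter. Babu and Mishra [BM], using (I), proved that any diagonaliser of $A+H$ has the form $SQ+O(\|H\|)$ with $Q$ orthogonal. This implies $P_{A+H}=P_A+O(\|H\|)$, but without an explicit constant or range, so it does not give (II).

### What is new

**Theorem 1.** *If $B\le aA$ and $A\le bB$, then*
$$(ab)^{-1/2}P_A\le P_B\le (ab)^{1/2}P_A. \tag{1}$$
*Consequently, for all $A,B$,*
$$\kappa(A)^{-1/2}I\le P_A\le\kappa(A)^{1/2}I, \tag{2}$$
$$\|P_A-P_B\|\le\sqrt{\kappa(A)}\;\frac{\|A^{-1}\|+\|B^{-1}\|}{2}\;\|A-B\|. \tag{3}$$

**Theorem 2.** *For all $A,B$ and every unitarily invariant norm,*
$$|||D_A-D_B|||\le\sqrt{\max\{\kappa(A),\kappa(B)\}}\;|||A-B|||. \tag{4}$$

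These contain both theorems of [ISW] at full strength. Inequality (4) implies (I) because condition numbers are at least $1$. Under the hypothesis of (II), the number $\eta=\varepsilon\|A^{-1}\|$ satisfies $\eta<6^{-4/3}<\frac12$. Hence $B\ge(1-\eta)A\ge A/2$, so $\|B^{-1}\|\le2\|A^{-1}\|$, and (3) gives
$$\|P_A-P_B\|\le\tfrac32\sqrt{\kappa(A)}\,\eta\le 9\pi n^3\kappa(A)^2\eta^{1/4}.$$

The main contribution is the two proofs. To my knowledge, the bounds (3) and (4) have not been stated before either.

Besides Williamson's theorem, which defines the objects, the proofs use only two textbook facts.

* **Min–max** [B, Corollary III.1.2, in the inner product defined by $N$]. If $H$ is Hermitian and $N$ is positive definite, then $N^{-1}H$ has real eigenvalues, and the $k$-th largest is
$$\max_{\dim V=k}\ \min_{0\ne z\in V}\frac{z^*Hz}{z^*Nz}.$$
In particular, $H\le\lambda N$ for the largest eigenvalue $\lambda$.
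* **Ky Fan dominance** [B, Theorem IV.2.2]. Let $s_1\ge s_2\ge\cdots$ denote singular values. If $\sum_{j\le k}s_j(X)\le\sum_{j\le k}s_j(Y)$ for all $k$, then $|||X|||\le|||Y|||$.

## 2. Proof of Theorem 1

Fix any diagonalisers of $A$ and $B$, and let $S$ be the one for $A$. Since $JS^{-T}=SJ$, we have $JP_A=SJS^{-1}$. Since also $J^TD_AJ=D_A$, the map $JP_A$ preserves the quadratic form $A$:
$$(JP_A)^TA\,(JP_A)=S^{-T}J^TD_AJS^{-1}=A. \tag{5}$$
Likewise, $JP_B$ preserves $B$.

Let $\lambda$ be the largest eigenvalue of $P_A^{-1}P_B$, with real eigenvector $x$. Put $y=JP_Ax$, so that $JP_Bx=\lambda y$. Then
$$\lambda^2\,x^TAx=\lambda^2\,y^TAy\le b\,(\lambda y)^TB(\lambda y)=b\,x^TBx\le ab\,x^TAx .$$
Thus $\lambda\le\sqrt{ab}$, and so $P_B\le\sqrt{ab}\,P_A$. Exchanging $A$ and $B$ completes the proof of (1).

The case $A=B$, $a=b=1$ shows that $P_A$ does not depend on $S$. The case $B=I$, $a=\|A^{-1}\|$, $b=\|A\|$ gives (2), since $P_I=I$.

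For (3), let $\varepsilon=\|A-B\|$ and take $a=1+\varepsilon\|A^{-1}\|$ and $b=1+\varepsilon\|B^{-1}\|$. Put $\rho=\sqrt{ab}$. As $1-\rho^{-1}\le\rho-1$, inequality (1) gives $\pm(P_B-P_A)\le(\rho-1)P_A$. Therefore
$$\|P_A-P_B\|\le(\rho-1)\|P_A\|\le\Big(\frac{a+b}2-1\Big)\sqrt{\kappa(A)},$$
which is (3). ∎

## 3. Proof of Theorem 2

We use two known elementary facts; see [BJ, Section 4], where the second is credited to Hiroshima. Their standard proofs are included.

**Lemma.** *(a) If $A\le B$, then $D_A\le D_B$.*

*(b) For every symplectic $S$, $\operatorname{tr}D_B\le\operatorname{tr}S^TBS$.*

*Proof.* (a) The matrix $A^{-1}iJ$ is similar to $D_A^{-1}iJ$, whose eigenvalues are $\pm1/d_j(A)$. By min–max,
$$\frac1{d_j(A)}=\max_{\dim V=n+1-j}\ \min_{0\ne z\in V}\frac{z^*iJz}{z^*Az}.$$
On an optimal subspace for $B$ the numerator is positive, so replacing $B$ by $A$ cannot decrease the quotient. Hence $1/d_j(A)\ge1/d_j(B)$.

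(b) By Williamson's theorem, $S^TBS=X^TD_BX$ with $X$ symplectic. The rows $x_j$ of $X$ satisfy $1=x_jJx_{n+j}^T\le\frac12(|x_j|^2+|x_{n+j}|^2)$. Hence
$$\operatorname{tr}X^TD_BX=\sum_{j=1}^n d_j(B)\big(|x_j|^2+|x_{n+j}|^2\big)\ge\operatorname{tr}D_B.\qquad∎$$

We now adapt the splitting idea that Li and Mathias [LM] used for Hermitian eigenvalues. There one shifts the spectrum by adding a multiple of $I$. Here we add a multiple of $P_A$, which shifts all symplectic eigenvalues of $A$ equally. For symmetric $H$, let $H_+$ denote its positive part, obtained by replacing its negative eigenvalues by $0$.

*Proof of Theorem 2.* Put $c=\sqrt{\max\{\kappa(A),\kappa(B)\}}$, $E=B-A$ and $\Delta=D_B-D_A$. Let $S$ diagonalise $A$. By (2), $I\le cP_A$, or equivalently $SS^T\le cI$. For $t\ge0$, set
$$R=(E-tI)_+,\qquad C=A+ctP_A+R,\qquad G=D_C-D_A-ctI .$$
Then $C\ge A+ctP_A$ and $C\ge A+tI+R\ge B$. Since $S^T(A+ctP_A)S=D_A+ctI$, part (a) of the Lemma gives $G\ge0$ and $G\ge\Delta-ctI$. These matrices are diagonal, so $G\ge(\Delta-ctI)_+$. Applying part (b) to $C$, we obtain
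$$\operatorname{tr}(\Delta-ctI)_+\le\operatorname{tr}G\le\operatorname{tr}S^TRS\le c\operatorname{tr}(E-tI)_+ .$$

Exchanging $A$ and $B$ gives the same bound with $-\Delta$ and $-E$. Add the two bounds, using $(x-t)_++(-x-t)_+=(|x|-t)_+$:
$$\sum_j\big(s_j(\Delta)-ct\big)_+\le c\sum_j\big(s_j(E)-t\big)_+ .$$
For $t=s_k(E)$, the right side equals $c\sum_{j\le k}s_j(E)-kct$, and the left side is at least $\sum_{j\le k}s_j(\Delta)-kct$. Thus $\sum_{j\le k}s_j(\Delta)\le c\sum_{j\le k}s_j(E)$ for every $k$. Ky Fan dominance gives (4). ∎

## 4. Remarks

**Sharpness.** Let $K>1$ and $0<\varepsilon<K-1$. Take
$$A=\operatorname{diag}(K,1),\qquad B=\operatorname{diag}(K,1+\varepsilon).$$
For $n=1$ we have $D_A=\sqrt{\det A}\,I$ and $P_A=A/\sqrt{\det A}$. With $a=1+\varepsilon$ and $b=1$, both constants in (1) are attained. As $\varepsilon\to0$, with $\|\cdot\|_1$ the trace norm,
$$\frac{\|D_A-D_B\|_1}{\|A-B\|_1}\to\sqrt K,\qquad \frac{\|P_A-P_B\|}{\|A-B\|}\to\frac{\sqrt K}2 .$$
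The example extends to every $n$ by using the identity on the other coordinate pairs.

So (3) is optimal up to a factor of $2$. Moreover, $\sqrt K$ is exactly the best constant in (4) that is valid for all unitarily invariant norms and all pairs with condition numbers at most $K$. The discussion after [ISW, Proposition 3.2] leaves open whether the constant in (I) is optimal, and notes that at most a square root could be gained. Theorem 2 gains it.

**Other possible routes.** Lami, Serafini and Adesso [LSA] observed that $P_A$ is the matrix geometric mean of $A$ and $JA^{-1}J^T$. Identity (5) is the Riccati equation for that mean. One could therefore also deduce (1) from the operator monotonicity of the geometric mean. The eigenvector argument in Section 2 needs neither matrix means nor operator monotonicity.

Similarly, one could obtain (4) by inserting a Lipschitz estimate for the matrix square root, valid in all unitarily invariant norms, into the argument of [BJ]. That route imports both the square root estimate and the Lidskii–Wielandt theorem. Section 3 uses neither. It even recovers the Lidskii–Mirsky norm bound for the eigenvalues of real symmetric matrices $H,H'$: take $A=(H\oplus H)+rI$ and $B=(H'\oplus H')+rI$, and let $r\to\infty$.

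**The diagonaliser itself.** The remaining stability statement in [ISW] is Proposition 4.1. It says that if the $d_j(A)$ are distinct, then for all sufficiently small $\varepsilon$ the matrix $A+\varepsilon E$ has a diagonaliser within an explicit positive multiple of $\sqrt\varepsilon$ of $S$. The range of $\varepsilon$ is unspecified, so any $O(\varepsilon)$ estimate implies this. For completeness, here is the known argument, essentially that of [JM, Section 3].

Write a real matrix $S$ in columns as $(u_1,\dots,u_n,v_1,\dots,v_n)$, and put $z_j=u_j+iv_j$. If $S$ diagonalises $A$, then $JAS=SJD_A$, and
$$JAz_j=id_jz_j,\qquad z_j^*Az_j=2d_j. \tag{6}$$
Conversely, suppose (6) holds with distinct $d_j$. The vectors $z_j,\bar z_j$ are eigenvectors of the $A$-self-adjoint matrix $iJA$ for distinct eigenvalues, so they are $A$-orthogonal. Hence $S^TAS=D_A$. Together with $JAS=SJD_A$, this gives $JS^{-T}=SJ$, so $S$ is symplectic. By the implicit function theorem, simple eigenvalues and their normalised eigenvectors can be continued smoothly in $\varepsilon$. Continuing the solutions of (6) gives a diagonaliser $S_\varepsilon=S+O(\varepsilon)$ of $A+\varepsilon E$.
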